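\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\boxtext}[1]{\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1}}\medskip}

\title{Tight Bounds on the Unbiased Black-Box Complexity\\ of OneMax for Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many evaluations an evolutionary algorithm needs to maximize the OneMax function on $n$ bits when each new string is generated from at most $k$ earlier ones by an unbiased operator. The answer is known to be $\Theta(n\log n)$ for $k=1$, but for every fixed $k\ge2$ it has remained between $\Omega(n/\log n)$ and $O(n)$. We show that it is $\Theta(n)$ for $k=2$ and $\Theta(n/\log n)$ for all $k\ge3$. The lower bound for $k=2$ holds for every function with a unique optimum, even if the algorithm is told the optimum, and it gives the optimal order of progress for every budget below $n$. Its proof applies a Fano-type inequality to a short surrogate transcript of the run, in which each round is charged according to the number of coordinates that it perturbs. The upper bound for $k=3$ uses ternary operators to share a single lookup table among many groups of coordinates.
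\end{abstract}

\section{Introduction}

Evolutionary algorithms optimize a function by repeatedly selecting previously evaluated points and applying mutation or crossover to them. \emph{Black-box complexity} \cite{DJW06} asks how many evaluations any such method requires. The standard benchmark is OneMax, which counts the positions where a string agrees with a hidden target. With unrestricted queries, it is essentially the problem of coin weighing, or of Mastermind with two colors (see, e.g., \cite{MS20}), and its complexity is $\Theta(n/\log n)$ \cite{ER63,CM66}.

Mutation and crossover cannot produce arbitrary queries. We therefore work in the \emph{unbiased} model of Lehre and Witt \cite{LW12}, where new strings come from operators that treat all positions and both bit values symmetrically. The number of parents that an operator may use is called its \emph{arity}. Mutation has arity one and ordinary crossover has arity two, so the dependence of the complexity on the arity measures the value of recombination. This dependence has been open for OneMax since the model was introduced; see the survey \cite{Doe20}. In particular, to our knowledge, no lower bound beyond the unrestricted one was known for any arity above one.

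\subsection{Contributions}

We determine the order of the unbiased black-box complexity of OneMax for every arity. Our results are the following:
\begin{enumerate}
\item Binary operators require $\Omega(n)$ evaluations, matching the upper bound of \cite{DJK11}. This holds for any function with a unique optimum and any selection rule. Hence, \emph{no unbiased two-parent genetic algorithm runs in sublinear time on such a function}.
\item For every budget $3\le m\le n$, the best expected OneMax value attainable with binary operators is $\frac n2+\Theta(\sqrt{mn})$.
\item Ternary operators need only $O(n/\log n)$ evaluations, so \emph{three parents are as powerful as unrestricted queries} up to a constant factor. The previous bound for arity three was $O(n)$, and $O(n/\log n)$ was known only for arity $\Omega(\log n)$.
\end{enumerate}
The proof of the lower bound resembles in form the method of Scarlett and Cevher \cite{SC17} for active learning of graphical models. They combine Fano's inequality with the chain rule over rounds, and compare each round with a fixed auxiliary distribution. When the resulting divergence is linear in the number of nodes observed, the sum over rounds is controlled by the observation budget, however adaptively that budget is spent.

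Two differences arise in our setting. First, the function values identify the target after $O(n/\log n)$ random queries, so bounding the information that they carry cannot give $\Omega(n)$. We instead bound the information in a surrogate transcript that records how the final string was assembled. Second, there is no budget on the number of coordinates that the operators touch. We show that a weighted version of such a budget is forced by the fact that all strings lie in a cube.

\subsection{Related Work}

Let $\Bc_k(n)$ denote the $k$-ary unbiased black-box complexity of OneMax. Lehre and Witt \cite{LW12} proved that $\Bc_1(n)=\Theta(n\log n)$, and lower-order terms were found in \cite{DDY20}. Doerr \emph{et al.} \cite{DJK11} proved that $\Bc_2(n)=O(n)$ and $\Bc_k(n)=O(n/\log k)$ for $2\le k\le n$. Linear time is also attained by a natural binary method, the self-adjusting $(1+(\lambda,\lambda))$ genetic algorithm \cite{DD18}. The best previous bounds that we are aware of are
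\begin{equation}
\Omega\Big(\frac n{\log n}\Big)\le\Bc_k(n)\le O\Big(\frac nk\Big),\qquad 2\le k\le\log_2n. \label{eq:prev}
\end{equation}
The lower bound is the counting bound for unrestricted queries \cite{ER63,DJW06}, and is valid for all $k$. The upper bound is due to Doerr and Winzen \cite{DW14}, with constants improved by Bulanova and Buzdalov \cite{BB18}. Both algorithms optimize one block of roughly $2^k$ coordinates at a time, so their gain is bounded when $k$ is fixed.

Our proofs borrow several further ideas. Bounding the bias of an adaptively selected statistic by an information quantity follows Russo and Zou \cite{RZ16}, and compressing a linear combination by random rounding goes back to Maurey \cite{Pis81}. The description of unbiased operators through numbers of flipped bits is standard (e.g., \cite{DDY20}). Our ternary algorithm uses Lupanov's table method from circuit synthesis \cite{Lup58}, separating families of the kind studied by Grebinski and Kucherov \cite{GK00}, and the rehashing of colliding keys familiar from perfect hashing \cite{MSSZ14}. The use of part of a string to encode auxiliary data appears in \cite{DW14}.

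\subsection{Structure of the Paper}

Section \ref{sec:setup} defines the model, and Section \ref{sec:results} states the results. Section \ref{sec:proofs} contains the proofs, beginning with the Fano-type inequality. Section \ref{sec:discussion} explains what separates two parents from three, and Section \ref{sec:conclusion} lists remaining questions. Two standard lemmas are proved in the supplementary material.

\section{Unbiased Black-Box Optimization}\label{sec:setup}

\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify bit strings with elements of $\{-1,1\}^n$. Logarithms are natural unless a base is shown, $\|\cdot\|$ is the Euclidean norm, and $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.

\textbf{OneMax:} For a target $z\in\{-1,1\}^n$, define
\begin{equation}
\OM_z(x)=|\{i:x_i=z_i\}|=\frac{n+\ip zx}2. \label{eq:om}
\end{equation}

\textbf{Unbiased Operators:} A \emph{symmetry} of $\{-1,1\}^n$ is a map that permutes the coordinates and negates a fixed subset of them. An operator of arity $j$ is a conditional distribution $\Phi(\cdot\,|\,u^1,\dots,u^j)$ on $\{-1,1\}^n$ given $j$ strings, called the parents. It is \emph{unbiased} if
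\begin{equation}
\Phi(\sigma x\,|\,\sigma u^1,\dots,\sigma u^j)=\Phi(x\,|\,u^1,\dots,u^j) \label{eq:unbiased}
\end{equation}
for all strings and all symmetries $\sigma$. The only unbiased operator of arity zero is uniform sampling.

\subsection{Problem Statement}

A \emph{$k$-ary unbiased algorithm} for maximizing $f:\{-1,1\}^n\to\mathbb R$ does the following in each round $t=1,2,\dots$ \cite{LW12,DJK11}:
\begin{itemize}
\item Using only the values $f(X^{(1)}),\dots,f(X^{(t-1)})$ and its own randomness, it selects at most $k$ indices from $[t-1]$ and an unbiased operator of the corresponding arity.
\item The operator is applied to the strings with these indices, and its output $X^{(t)}$ is evaluated.
\end{itemize}
The running time is the first round in which a maximizer of $f$ is evaluated. The complexity $\Bc_k(n)$ is the infimum, over all $k$-ary unbiased algorithms, of the expected running time on $\OM_z$ for the worst $z$.

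We call an algorithm \emph{genie-aided} if its selections may also depend on the whole function $f$ and on the strings $X^{(1)},\dots,X^{(t-1)}$ themselves. Our lower bounds allow this aid, and our algorithms do not use it. When a budget of $m$ rounds is considered, an algorithm that stops early is continued by uniform sampling.

\section{Main Results}\label{sec:results}

\subsection{Binary Operators}

\begin{thm}\label{thm:binary}
For any genie-aided binary unbiased algorithm run on any function, any fixed $z\in\{-1,1\}^n$, any $m\ge1$ and any $\rho\in(0,1]$,
\begin{equation}
\PP\Big[\max_{t\le m}\ip z{X^{(t)}}\ge\rho n\Big]\le80^m\exp\Big(-\frac{\rho^2n}{200}\Big). \label{eq:binary}
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{sec:pf_binary}.
\end{proof}

The essential feature of \eqref{eq:binary} is that the base $80$ is a constant. Each round offers polynomially many choices of parents and flip counts, so a union bound over those choices gives a factor $n^{O(m)}$, and thus only $m=\Omega(n/\log n)$.

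Taking $\rho=1$ and a union bound over the maximizers gives the following.

\begin{cor}\label{cor:few}
If $f$ has at most $e^{n/400}$ maximizers, then a genie-aided binary unbiased algorithm evaluates one of them within $n/4000$ rounds with probability at most $e^{-n/800}$.
\end{cor}

This applies even to functions whose values are very informative. An example is the binary value function, for which $\log_2n+O(1)$ evaluations suffice when the arity is unrestricted \cite{BB19}.

The next result shows that the dependence on $\rho$ in \eqref{eq:binary} is also of the right order.

\begin{thm}\label{thm:budget}
For $3\le m\le n$, the supremum of $\EE[\max_{t\le m}\OM_z(X^{(t)})]$ over binary unbiased algorithms, with or without the genie, is $\frac n2+\Theta(\sqrt{mn})$. The implied constants are absolute.
\end{thm}
\begin{proof}
See Section \ref{sec:pf_budget}.
\end{proof}

\subsection{Operators of Higher Arity}

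\begin{thm}\label{thm:ternary}
There is a ternary unbiased algorithm whose expected running time on $\OM_z$ is $O(n/\log n)$ for every $z$.
\end{thm}
\begin{proof}
See Section \ref{sec:pf_ternary}.
\end{proof}

This improves the upper bound in \eqref{eq:prev} by an unbounded factor whenever $3\le k=o(\log n)$. We now combine Corollary \ref{cor:few} and Theorem \ref{thm:ternary} with the unary result of \cite{LW12}, the binary upper bound of \cite{DJK11}, and the counting bound.

\begin{cor}
Uniformly in $k$,
\[
\Bc_k(n)=\begin{cases}\Theta(n\log n)&k=1\\ \Theta(n)&k=2\\ \Theta(n/\log n)&k\ge3.\end{cases}
\]
\end{cor}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{A Fano-Type Inequality for Surrogate Transcripts}

The following lemma is loosely analogous to \cite[Lemma 1]{SC17}. In our application, $\omega$ is the run of the algorithm, $\Ec$ is the event of success, and $U_1,\dots,U_m$ is a transcript computed after the run has finished.

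\begin{lem}\label{lem:fano}
Let $\omega$ be a random variable taking finitely many values, let $\Ec$ be an event determined by $\omega$ with probability $\Ps>0$, and let $q$ be a positive probability mass function on $\ZZ$. Consider two distributions of $(\omega,U_1,\dots,U_m)$:
\begin{itemize}
\item Under $P$, $\omega$ is conditioned on $\Ec$, and the $U_t$ are bounded integers that may depend arbitrarily on $\omega$ and on each other.
\item Under $Q$, $\omega$ is not conditioned, and the $U_t$ are drawn from $q$ independently of each other and of $\omega$.
\end{itemize}
Then
\begin{equation}
D(P\|Q)\le\log\frac1\Ps+\sum_{t=1}^m\EE_P\Big[\log\frac1{q(U_t)}\Big]. \label{eq:chain}
\end{equation}
Moreover, every bounded function $G$ of $(\omega,U_1,\dots,U_m)$ with $\EE_Q[e^G]\le1$ satisfies
\begin{equation}
\EE_P[G]\le D(P\|Q). \label{eq:dv}
\end{equation}
\end{lem}

The proof is in Appendix \ref{app:fano}. The bound \eqref{eq:chain} comes from the chain rule over rounds. The bound \eqref{eq:dv} is the Donsker--Varadhan inequality, which yields the divergence form of Fano's inequality when $G$ takes two values.

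\subsection{Proof of Theorem \ref{thm:binary} (binary operators)}\label{sec:pf_binary}

We first write every evaluated string as a weighted sum of the noise vectors of the rounds. The transcript consists of rounded versions of these weights. We then show that a decoder gets close to $z$ with the true transcript, but not with an independent one.

\subsubsection{The Structure of a Binary Round}

Let $K_0=\{0\}$, and for $t\ge1$ let
\[
K_t=\Big\{\sum_{s=1}^t\alpha_sX^{(s)}:\sum_{s=1}^t|\alpha_s|\le1\Big\}\subseteq[-1,1]^n .
\]

\begin{lem}\label{lem:round}
Round $t$ of a genie-aided binary unbiased algorithm can be realized as follows. First, a center $y^{(t)}\in\{-1,1\}^n$ and rates $p^{(t)}\in[0,\frac12]^n$ are drawn from finitely many possibilities. Then $X^{(t)}$ is obtained from $y^{(t)}$ by flipping a random set $F_t$ of coordinates. With
\[
\mu_i^{(t)}=y_i^{(t)}\big(1-2p_i^{(t)}\big),\qquad\eta_i^{(t)}=\ind\{i\in F_t\}-p_i^{(t)},
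\]
the following hold:
\begin{enumerate}
\item[(a)] $\mu^{(t)}\in K_{t-1}$.
\item[(b)] Conditioned on the earlier rounds and on $(y^{(t)},p^{(t)})$, every $g\in[-1,1]^n$ satisfies
\begin{equation}
\EE\Big[\exp\Big(\sum_ig_i\eta_i^{(t)}-\sum_ip_i^{(t)}g_i^2\Big)\Big]\le1. \label{eq:mgf}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $t$, and condition on the past and on the selected parents and operator. For (b), it suffices to show that
\begin{equation}
\EE\Big[\prod_{i\in F}w_i\Big]\le\exp\Big(\sum_ip_i(w_i-1)\Big)\qquad\text{for all }w\in(0,\infty)^n. \label{eq:poisson}
\end{equation}
Indeed, \eqref{eq:mgf} then follows by setting $w_i=e^{g_i}$, using $e^g-1-g\le g^2$ for $|g|\le1$, and averaging over any additional conditioning.

For uniform sampling, take $y_i=1$ and $p_i=\frac12$. Then $\mu=0$, and \eqref{eq:poisson} follows from independence and $1+p_i(w_i-1)\le e^{p_i(w_i-1)}$.

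Otherwise, let the parents be $x$ and $x'$, with $x'=x$ for a unary operator. Let $I_+$ and $I_-$ be the sets of coordinates where they agree and disagree. If a permutation $\pi$ preserves $I_+$ and $I_-$, then the symmetry $u\mapsto x\odot\pi(x\odot u)$ fixes both parents, where $\odot$ is the coordinatewise product. Condition further on the numbers $a_+$ and $a_-$ of coordinates in $I_+$ and $I_-$ where the output differs from $x$. By \eqref{eq:unbiased}, these coordinates form independent uniform subsets of $I_+$ and $I_-$ of the given sizes.

On a nonempty class $I\in\{I_+,I_-\}$ with count $a$, set $y=x$ if $a\le|I|/2$, and $y=-x$ otherwise. Then $F\cap I$ is a uniform subset of $I$ of size $a'=\min\{a,|I|-a\}$, and we set $p_i=a'/|I|$ on $I$. Let $\bar w$ be the average of $w_i$ over $I$. Maclaurin's inequality \cite[Thm.~52]{HLP52} states that the average of $\prod_{i\in J}w_i$ over the subsets $J\subseteq I$ of size $a'$ is at most $\bar w^{a'}$. Since $\bar w^{a'}\le e^{a'(\bar w-1)}$, multiplying over the classes gives \eqref{eq:poisson}.

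Finally, $\mu=\beta_\pm x$ on $I_\pm$ for some $\beta_+,\beta_-\in[-1,1]$. Hence
\[
\mu=\frac{\beta_++\beta_-}2\,x+\frac{\beta_+-\beta_-}2\,x'.
\]
The absolute values of the two coefficients sum to $\max\{|\beta_+|,|\beta_-|\}\le1$, which proves (a).
\end{proof}

We define the \emph{run} as $\omega=(y^{(t)},p^{(t)},X^{(t)})_{t\le m}$, and the \emph{noise} of round $t$ as $\xi^{(t)}=X^{(t)}-\mu^{(t)}$. Checking the cases $i\in F_t$ and $i\notin F_t$ gives
\begin{equation}
\xi_i^{(t)}=-2y_i^{(t)}\eta_i^{(t)},\qquad\big(\eta_i^{(t)}\big)^2=p_i^{(t)}\big(1-p_i^{(t)}\big)+\big(1-2p_i^{(t)}\big)\eta_i^{(t)}. \label{eq:identities}
\end{equation}

\begin{lem}\label{lem:path}
For every run and every $S\in K_m$, there are $c_1,\dots,c_m\in[-1,1]$ such that the partial sums $S^{(t)}=\sum_{s\le t}c_s\xi^{(s)}$ all lie in $[-1,1]^n$, and $S^{(m)}=S$.
\end{lem}
\begin{proof}
We work backwards from $S^{(m)}=S$. Given $S^{(t)}\in K_t$, write
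\[
S^{(t)}=c_tX^{(t)}+\sum_{s<t}\alpha_sX^{(s)},\qquad|c_t|+\sum_{s<t}|\alpha_s|\le1,
\]
and define $S^{(t-1)}$ by replacing $X^{(t)}$ with $\mu^{(t)}$ in the first term. Then $S^{(t)}-S^{(t-1)}=c_t\xi^{(t)}$, and $S^{(t-1)}\in K_{t-1}$ by Lemma \ref{lem:round}(a). The recursion ends at $S^{(0)}\in K_0=\{0\}$.
\end{proof}

\subsubsection{The Surrogate Transcript}

Let $\Ec$ be the event in \eqref{eq:binary}. We may assume that its probability $\Ps$ is positive. The following deterministic procedure is applied under both $P$ and $Q$.

\boxtext{\textbf{Decoder$(\omega,U_1,\dots,U_m)$:} Start from $M^{(0)}=0$. For $t=1,\dots,m$:
\begin{itemize}
\item Let $A_t=\{i:|M_i^{(t-1)}|\le2/\rho\}$ be the set of \emph{active} coordinates.
\item Let $v_t=\sum_{i\in A_t}p_i^{(t)}$ and $r_t=\max\{1,\lceil\rho\sqrt{v_t}\rceil\}$.
\item Let $\hat c_t$ be the point of $[-1,1]$ closest to $U_t/r_t$.
\item Set $M_i^{(t)}=M_i^{(t-1)}+\hat c_t\,\xi_i^{(t)}\ind\{i\in A_t\}$ for all $i$.
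\end{itemize}
Output $M=M^{(m)}$.}

An inactive coordinate is never updated again. Defining $A_{m+1}$ by the same rule, we therefore have $[n]=A_1\supseteq\dots\supseteq A_{m+1}$. We also define
\[
V=\sum_{t=1}^m\hat c_t^{\,2}v_t,\qquad R=\sum_{t=1}^m\frac1{r_t^2}\sum_{i\in A_t}\big(\eta_i^{(t)}\big)^2 .
\]
Here $v_t$ is the expected number of active coordinates flipped in round $t$, so $V$ plays the part of the total number of node observations in \cite{SC17}. The quantity $R$ will bound the rounding error.

\textbf{The distribution $P$:} For each run in $\Ec$, let $S$ be the first evaluated string with $\ip zS\ge\rho n$, and fix weights $c_1,\dots,c_m$ for $S$ as in Lemma \ref{lem:path}. Given $\omega$ and $U_1,\dots,U_{t-1}$, which determine $r_t$, let $U_t$ equal $\lfloor c_tr_t\rfloor$ or $\lceil c_tr_t\rceil$, with probabilities such that its mean is $c_tr_t$. Since $r_t$ is an integer, $|U_t|\le r_t$. Thus, under $P$, $\hat c_t=U_t/r_t$ has conditional mean $c_t$ and conditional variance at most $1/(4r_t^2)$.

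\textbf{The distribution $Q$:} We take $q(u)=\Gamma^{-1}e^{-u^2/1600}$. Comparison with an integral shows that the normalizing constant satisfies $\Gamma\le1+40\sqrt\pi<72$.

Under $P$, the inequality $r_t\le1+\rho\sqrt{v_t}$ gives $U_t^2\le2+2\rho^2\hat c_t^{\,2}v_t$. The cost of round $t$ in \eqref{eq:chain} is therefore at most a constant plus a term linear in $\hat c_t^{\,2}v_t$. Writing $D=D(P\|Q)$, which is finite, we obtain
\begin{equation}
D\le\log\frac1\Ps+m\log72+\frac{m+\rho^2\EE_P[V]}{800}. \label{eq:D_upper}
\end{equation}

\subsubsection{Decoding an Independent Transcript}

\begin{lem}\label{lem:Q}
Each of the following satisfies $\EE_Q[e^{G_j}]\le1$:
\[
G_1=\frac\rho{16}\ip zM-\frac{\rho^2}{64}V,\qquad G_2=\frac{\rho^2}{144}\big(V-\|M\|^2\big),\qquad G_3=\rho^2R-2m .
\]
\end{lem}
\begin{proof}
Condition on $U_1,\dots,U_m$, which under $Q$ does not change the law of the run. Then $M^{(t-1)}$, $A_t$, $v_t$, $r_t$ and $\hat c_t$ are determined by the earlier rounds and $(y^{(t)},p^{(t)})$. Each $G_j$ is a sum of $m$ increments, one per round. We show that the increment of round $t$ is at most
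\begin{equation}
\sum_ig_i\eta_i^{(t)}-\sum_ip_i^{(t)}g_i^2 \label{eq:incr}
\end{equation}
for some $g\in[-1,1]^n$ determined by the same information. The lemma then follows by applying \eqref{eq:mgf} for $t=m,m-1,\dots,1$. Below we drop the index $t$ where possible, and set $g_i=0$ outside $A=A_t$.

For $G_1$, take $g_i=-\frac\rho8\hat cz_iy_i$ on $A$. Then $\sum_ip_ig_i^2=\frac{\rho^2}{64}\hat c^{\,2}v$, so the increment equals \eqref{eq:incr} by \eqref{eq:identities}.

For $G_2$, the identities \eqref{eq:identities} and $p_i\le\frac12$ give
\[
\|M^{(t)}\|^2-\|M^{(t-1)}\|^2=\sum_{i\in A}\Big(-4\hat cM_i^{(t-1)}y_i\eta_i+4\hat c^{\,2}\eta_i^2\Big)\ge2\hat c^{\,2}v+\sum_{i\in A}h_i\eta_i,
\]
where $h_i=-4\hat cM_i^{(t-1)}y_i+4\hat c^{\,2}(1-2p_i)$. For active $i$, we have $|h_i|\le12|\hat c|/\rho$. Take $g_i=-\frac{\rho^2}{144}h_i$ on $A$, so that $|g_i|\le\rho|\hat c|/12$ and $\sum_ip_ig_i^2\le\frac{\rho^2}{144}\hat c^{\,2}v$. The increment is at most $\sum_ig_i\eta_i-\frac{\rho^2}{144}\hat c^{\,2}v$, and hence at most \eqref{eq:incr}.

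For $G_3$, take $g_i=\rho^2(1-2p_i)/r^2\in[0,1]$ on $A$. Since $\rho^2v/r^2\le1$, we have $\sum_ip_ig_i^2\le1$. By \eqref{eq:identities}, the increment is at most $\rho^2v/r^2+\sum_ig_i\eta_i-2\le\sum_ig_i\eta_i-1$, and hence at most \eqref{eq:incr}.
\end{proof}

\subsubsection{Decoding the True Transcript}

\begin{lem}\label{lem:P}
We have $\EE_P[\|M\|^2]\le2n+2\EE_P[R]$ and $\EE_P[\ip zM]\ge\rho n-2\rho^2\EE_P[R]$.
\end{lem}
\begin{proof}
Write $M=\widetilde S+E$, where
\[
\widetilde S_i=\sum_{t=1}^mc_t\xi_i^{(t)}\ind\{i\in A_t\},\qquad E_i=\sum_{t=1}^m(\hat c_t-c_t)\xi_i^{(t)}\ind\{i\in A_t\}.
\]
Condition on $\omega$, so that only the rounding is random. Since $A_t$ and $r_t$ are then determined by $U_1,\dots,U_{t-1}$, the terms of $E$ are martingale differences. The variance bound on $\hat c_t$ and $(\xi_i^{(t)})^2=4(\eta_i^{(t)})^2$ give
\begin{equation}
\EE_P[E]=0,\qquad\EE_P[\|E\|^2]\le\EE_P[R]. \label{eq:error}
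\end{equation}
Because the active sets are nested, $\widetilde S_i=S_i^{(t)}$ for the last $t\le m$ with $i\in A_t$. Lemma \ref{lem:path} thus gives $|\widetilde S_i|\le1$. The first claim follows from $\|M\|^2\le2\|\widetilde S\|^2+2\|E\|^2$.

If $i\in A_{m+1}$, then $\widetilde S_i=S_i$. If $i\notin A_{m+1}$, then $|E_i|>2/\rho-1\ge1/\rho$, so there are at most $\rho^2\|E\|^2$ such coordinates. Consequently,
\[
\ip z{\widetilde S}\ge\ip zS-2\rho^2\|E\|^2\ge\rho n-2\rho^2\|E\|^2 .
\]
Taking expectations and using \eqref{eq:error} proves the second claim.
\end{proof}

\subsubsection{Combining the Bounds}

By \eqref{eq:dv} and Lemma \ref{lem:Q}, we have $\EE_P[G_j]\le D$ for $j=1,2,3$. For $G_3$, this reads
\begin{equation}
\rho^2\EE_P[R]\le D+2m. \label{eq:R}
\end{equation}
For $G_2$, together with Lemma \ref{lem:P} and \eqref{eq:R}, it gives the budget constraint
\begin{equation}
\rho^2\EE_P[V]\le144D+\rho^2\EE_P[\|M\|^2]\le2\rho^2n+146D+4m. \label{eq:V}
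\end{equation}
For $G_1$, together with \eqref{eq:V}, it gives
\[
\rho\,\EE_P[\ip zM]\le16D+\tfrac14\rho^2\EE_P[V]\le\tfrac12\rho^2n+52.5D+m .
\]
On the other hand, Lemma \ref{lem:P}, \eqref{eq:R} and $\rho\le1$ imply $\rho\,\EE_P[\ip zM]\ge\rho^2n-2D-4m$. Comparing the two, we find that
\begin{equation}
\rho^2n\le109D+10m. \label{eq:D_lower}
\end{equation}
Inserting \eqref{eq:D_lower} into \eqref{eq:V} gives $\rho^2\EE_P[V]\le364D+24m$, and so \eqref{eq:D_upper} becomes
\[
\frac{109}{200}D\le\log\frac1\Ps+m\Big(\log72+\frac1{32}\Big).
\]
By \eqref{eq:D_lower}, the left-hand side is at least $\frac{\rho^2n}{200}-\frac m{20}$. Since $\log72+\frac1{32}+\frac1{20}<\log80$, we conclude that $\log\frac1\Ps\ge\frac{\rho^2n}{200}-m\log80$, which is \eqref{eq:binary}. \qed

\subsection{Proof of Theorem \ref{thm:budget} (fixed budget)}\label{sec:pf_budget}

\subsubsection{Converse}

Let $Y$ be the positive part of $\max_{t\le m}\ip z{X^{(t)}}$. Theorem \ref{thm:binary} gives $\PP[Y^2\ge200nu]\le\min\{1,80^me^{-u}\}$ for all $u>0$. Integrating over $u$ yields $\EE[Y^2]\le200n(m\log80+1)$. By \eqref{eq:om}, the expected best value is at most $\frac n2+17\sqrt{mn}$.

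\subsubsection{Achievability}

We use a block version of the two-string method of \cite{DJK11}.

\boxtext{\textbf{Algorithm 1 [Binary block search]:} Let $b=\lfloor n/m\rfloor$.
\begin{itemize}
\item In the first two rounds, evaluate a uniform string and its negation. These form the current pair.
\item In each later round, take a member of the pair with the smaller value, and flip $b$ coordinates chosen uniformly from those where the two members differ. Replace that member by the result if its value increases.
\end{itemize}}

At the start of each round $t\in\{3,\dots,m\}$, the members differ in $L\ge n-(m-3)b\ge3b$ coordinates. Condition on the past. The change $\Delta$ in value is the sum of $b$ draws without replacement from $L$ numbers in $\{-1,1\}$. The average $\alpha$ of these numbers is nonnegative, since flipping all $L$ coordinates would produce the other member. Hence $\EE[\Delta]=b\alpha\ge0$, and
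\[
\EE[\Delta^2]=b^2\alpha^2+b(1-\alpha^2)\frac{L-b}{L-1}\ge\frac{b^2\alpha^2+b}2 .
\]
By \cite[Thm.~4]{Hoe63}, the expectation of a continuous convex function of $\Delta$ is at most its value under sampling with replacement. This gives $\EE[(\Delta-b\alpha)^4]=O(b^2)$, and therefore $\EE[\Delta^4]=O(\EE[\Delta^2]^2)$. By $\EE[\Delta]\ge0$ and H\"older's inequality,
\[
\EE[\max\{\Delta,0\}]\ge\frac12\EE[|\Delta|]\ge\frac{\EE[\Delta^2]^{3/2}}{2\,\EE[\Delta^4]^{1/2}}=\Omega(\sqrt b).
\]
The values of the two members initially sum to $n$, and each later round adds $\max\{\Delta,0\}$ to this sum. The better member thus ends with expected value $\frac n2+\Omega((m-2)\sqrt b)=\frac n2+\Omega(\sqrt{mn})$. \qed

\subsection{Proof of Theorem \ref{thm:ternary} (ternary operators)}\label{sec:pf_ternary}

Throughout this subsection, we assume that $n$ is sufficiently large.

\subsubsection{Computing with Sets}

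Let $x=X^{(1)}$, and let $x^A$ denote $x$ with the coordinates in $A\subseteq[n]$ flipped. With $W=\{i:x_i\ne z_i\}$, we have $z=x^W$ and
\begin{equation}
\OM_z(x^A)-\OM_z(x)=2|A\cap W|-|A|. \label{eq:fitness}
\end{equation}
We say that $A$ is \emph{stored} once $x^A$ has been evaluated. The algorithm refers to a stored set by the index of its round, and does not see its elements. The empty set is stored, and the goal is to store $W$.

Given stored sets $A$ and $B$, any of the following can be stored in one round:
\begin{enumerate}
\item[(O1)] a prescribed Boolean combination of $A$ and $B$, such as $A\cup B$, $A\cap B$, $A\setminus B$ or $[n]\setminus A$;
\item[(O2)] a uniformly random subset of $[n]$;
\item[(O3)] a uniformly random subset of $B$ of size $\min\{|B|,\phi(|A|)\}$, for a prescribed function $\phi$ with nonnegative integer values.
\end{enumerate}
To do so, we select the parents $(x,x^A,x^B)$. The operator finds the two sets on which its second and third parents differ from the first, forms the required set from them, and flips it in the first parent. Sign changes leave these sets unaltered, and the rules (O1)--(O3) commute with permutations, so \eqref{eq:unbiased} holds.

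\begin{lem}\label{lem:ruler}
After a one-time setup of $O(\sqrt n)$ rounds, the algorithm can determine $|A|$ and $|A\cap W|$ for any stored set $A$ in two rounds.
\end{lem}
\begin{proof}
Let $b=\lceil\sqrt{n+1}\rceil$. Using (O1) and (O3), store $2b$ distinct singletons by repeatedly drawing an element from the set of those not yet drawn. By \eqref{eq:fitness}, their values reveal which of them lie in $W$. We can therefore store a union $\Lambda$ of $b$ of them that is either contained in $W$ or disjoint from $W$. For every $B\subseteq\Lambda$, we then have $|\OM_z(x^B)-\OM_z(x)|=|B|$.

Since $|A|<b^2$, the number $|A|$ has two digits in base $b$. Two applications of (O3) store subsets of $\Lambda$ whose sizes are these digits, and the resulting values reveal $|A|$. Then \eqref{eq:fitness} gives $|A\cap W|$.
\end{proof}

We also need a separating family as in \cite{GK00}. A proof is included in Appendix \ref{app:sep}.

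\begin{lem}\label{lem:sep}
For all sufficiently large $N$, there are sets $J_1,\dots,J_d\subseteq[4N]$ with $d=\lceil48N/\log_2N\rceil$ such that every $a\in\ZZ_{\ge0}^{4N}$ with $\sum_ja_j\le N$ is determined by the $d$ sums $\sum_{j\in J_s}a_j$.
\end{lem}

\subsubsection{The Algorithm}

Let $N=2^\ell$ be the largest power of two not exceeding $n^{1/3}$, and fix sets $J_1,\dots,J_d$ from Lemma \ref{lem:sep}. The algorithm maintains a stored set $T$ of unresolved coordinates, whose size it knows, and the stored set $C=W\setminus T$.

\boxtext{\textbf{Algorithm 2 [Ternary search with a shared table]:} Perform the setup of Lemma \ref{lem:ruler}, and start from $T=[n]$ and $C=\emptyset$. While $T\ne\emptyset$, carry out the following stage.
\begin{enumerate}
\item \emph{Groups.} Using (O1) and (O3), split $T$ into $\lceil|T|/N\rceil$ stored groups of size at most $N$.
\item \emph{Labels.} Store $\ell+2$ new sets using (O2). Membership in these sets gives every coordinate an independent uniform label in $[4N]$. For each $j\in[4N]$, store the set $H_j$ of coordinates with label $j$. Write $H_J=\bigcup_{j\in J}H_j$ for $J\subseteq[4N]$.
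\item \emph{Table.} Divide $[4N]$ into $\lceil4N/\ell\rceil$ intervals of length at most $\ell$. Store $H_J$ for every $J$ that is contained in one interval. Then store $H_{J_1},\dots,H_{J_d}$.
\item \emph{Reading.} For each group $G$ and each $s\le d$, store $G\cap H_{J_s}$ and apply Lemma \ref{lem:ruler} to it. Deduce $a_j=|G\cap H_j|$ and $w_j=|G\cap H_j\cap W|$ for all $j$.
\item \emph{Writing.} For each group $G$, let $J=\{j:a_j=1\}$ and $J'=\{j:a_j=w_j=1\}$. Remove $G\cap H_J$ from $T$, and add $G\cap H_{J'}$ to $C$.
\end{enumerate}}

\subsubsection{Correctness and Running Time}

In Step 4, the vectors $(a_j)$ and $(w_j)$ of a group are nonnegative, and each sums to at most $N$. The algorithm learns their sums over every $J_s$, so Lemma \ref{lem:sep} determines both. In Step 5, we have $G\cap H_{J'}=G\cap H_J\cap W$, so the identity $C=W\setminus T$ is preserved, and $|T|$ decreases by the known amount $|J|$. All selections depend only on observed function values. When $T=\emptyset$, the set $C=W$ has been stored, which means that $z$ has been evaluated.

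We now count the rounds in one stage. Step 1 takes $O(1)$ rounds per group, and Step 2 takes $O(N\ell)$ rounds. The table in Step 3 has at most $N\lceil4N/\ell\rceil$ entries, each of which takes one union when they are built in order of increasing $|J|$. Once the table exists, $H_J$ can be stored for \emph{any} $J\subseteq[4N]$ in at most $\lceil4N/\ell\rceil$ rounds, by joining one entry from each interval. Hence Step 3 takes $O(N^2)$ rounds, and Steps 4 and 5 take $O(N/\ell)$ rounds per group. The whole stage takes
\begin{equation}
O\big(N^2+|T|/\ell\big) \label{eq:stage}
\end{equation}
rounds, where $|T|$ is measured at its start.

A coordinate stays in $T$ only if another member of its group receives the same label. The labels are independent of the groups, so this has probability at most $\frac{N-1}{4N}<\frac14$. The expected size of $T$ after $j$ stages is therefore at most $4^{-j}n$, and the expected number of stages is at most $\sum_{j\ge0}\min\{1,4^{-j}n\}=O(\log n)$. Summing \eqref{eq:stage} over the stages, the expected running time is
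\[
O\big(\sqrt n+n^{2/3}\log n+n/\ell\big)=O(n/\log n),
\]
as claimed. \qed

\section{Discussion: Linear vs.~Nonlinear Recombination}\label{sec:discussion}

The proof of Theorem \ref{thm:binary} uses the arity only through Lemma \ref{lem:round}. The conclusions of that lemma also hold when the coordinates of $X^{(t)}$ are drawn independently, with a mean vector $\mu\in K_{t-1}$ selected from finitely many possibilities. In that case, we take $y_i$ to be the sign of $\mu_i$ (either sign if $\mu_i=0$) and $p_i=(1-|\mu_i|)/2$, and \eqref{eq:poisson} follows from independence.

Theorem \ref{thm:binary} therefore extends to uniform crossover among \emph{any} number of parents, followed by independent bit mutation at a common rate. It also covers univariate estimation-of-distribution algorithms that start from the uniform distribution and update their frequencies by averaging with sampled strings, without clipping. For all of these methods, the mean of the offspring is a linear combination of earlier strings with coefficients of total magnitude at most one.

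Three is the smallest arity at which an unbiased operator can leave this class. For instance, $x^{A\cap B}$ is the coordinatewise majority of $x$, $x^A$ and $x^B$, and in general it is not a linear combination of them. This operation is what lets Algorithm 2 build one table and then restrict its entries to each group at constant cost.

\section{Conclusion}\label{sec:conclusion}

The unbiased black-box complexity of OneMax takes exactly three orders of growth: $n\log n$ with one parent, $n$ with two, and $n/\log n$ with three or more. The binary lower bound reflects the cost of constructing the optimum, and it persists when the optimum is known in advance.

We have not determined the leading constants for $k\ge2$, and those in Theorem \ref{thm:binary} are not optimized. Algorithm 2 uses exact function values and keeps polynomially many strings, so its bound does not extend as it stands to ranking-based algorithms or small populations. It would also be interesting to treat position-dependent operators such as one-point crossover, for which \eqref{eq:mgf} can fail.

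\newpage
\appendix
\noindent{\LARGE\bf Supplementary Material}

\section{Proof of Lemma \ref{lem:fano}}\label{app:fano}

The chain rule for divergence gives
\[
D(P\|Q)=D(P_\omega\|Q_\omega)+\sum_{t=1}^m\EE_P\Big[\log\frac{P(U_t\,|\,\omega,U_1,\dots,U_{t-1})}{q(U_t)}\Big].
\]
The first term equals $\log\frac1\Ps$, because $P_\omega$ is $Q_\omega$ conditioned on an event of probability $\Ps$. Each conditional probability in the sum is at most one, which proves \eqref{eq:chain}.

For \eqref{eq:dv}, we identify $P$ and $Q$ with their mass functions and apply Jensen's inequality:
\[
\EE_P[G]-D(P\|Q)=\EE_P\Big[\log\frac{e^GQ}P\Big]\le\log\EE_P\Big[\frac{e^GQ}P\Big]\le\log\EE_Q[e^G]\le0 .
\]

\section{Proof of Lemma \ref{lem:sep}}\label{app:sep}

Choose $J_1,\dots,J_d$ independently and uniformly among the subsets of $[4N]$. It suffices to show that, with positive probability, no nonzero $\delta\in\ZZ^{4N}$ with $\sum_i|\delta_i|\le2N$ sums to zero over every $J_s$.

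Consider such vectors with exactly $j$ nonzero entries, where $1\le j\le2N$. Choosing their support, signs and magnitudes shows that their number is
\[
\binom{4N}j2^j\binom{2N}j\le\Big(\frac{4eN}j\Big)^{2j}.
\]
The Erd\H{o}s--Littlewood--Offord inequality \cite{Erd45} states that a uniformly random subset of $j$ nonzero reals has any prescribed sum with probability at most $2^{-j}\binom j{\lfloor j/2\rfloor}$. This quantity is at most $(j+1)^{-1/2}$. The probability of failure is thus at most
\[
\sum_{j=1}^{2N}\Big(\frac{4eN}j\Big)^{2j}(j+1)^{-d/2}.
\]
For $j<\sqrt N$, each term is at most $(4eN)^{2\sqrt N}2^{-d/2}=e^{-\Omega(N/\log N)}$. For $j\ge\sqrt N$, we use that $(4eN/j)^{2j}$ is increasing for $j\le4N$, so each term is at most $e^{8N}N^{-d/4}\le(e^8/2^{12})^N$. Since $e^8<2^{12}$, the sum tends to zero as $N\to\infty$, which proves the lemma.

\end{document}
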